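\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\lap}{\partial\bar\partial}
\newcommand{\one}{\mathbf{1}}

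\title{Approximate Eigenspaces of Non-Normal Operators\\ and the Area of Pseudospectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sum rule that expresses the number of eigenvalues of an operator $Z$ in a component of its $\e$-pseudospectrum through the small singular values of the operators $Z-\lambda$. It implies that normal operators minimize the integral of $\Tr f(|Z-\lambda|^2)$ for convex $f$, and that the area of a component, counted with multiplicity, is at least $\pi\e^2/2$ times the number of eigenvalues inside. Consequently, every $n\times n$ contraction has an $\e$-approximate eigenspace of dimension at least $n\e^2/(2(1+\e)^2)$. The constant $1/2$ is optimal in the area bound, and asymptotically optimal in the dimension bound.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues of a non-normal $n\times n$ matrix $Z$ say little about its approximate eigenvectors. It has therefore become standard to study the singular values of the shifted matrices $Z-\lambda$, both in the theory of pseudospectra \cite{TE} and in that of Brown's spectral measure \cite{Brown,HS}. Let $N(\lambda,\e)$ be the number of singular values of $Z-\lambda$ that are smaller than $\e$. This is the largest dimension of an \emph{approximate eigenspace}, that is, of a subspace whose non-zero vectors satisfy $\|(Z-\lambda)\psi\|<\e\|\psi\|$. The set where $N(\lambda,\e)\geq1$ is the \emph{$\e$-pseudospectrum} of $Z$.

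If $Z$ is normal, each eigenvalue contributes a disc of radius $\e$, so that
\begin{equation}\label{Normal}
\int_\C N(\lambda,\e)\dd\lambda=\pi\e^2n .
\end{equation}
In general, the pseudospectrum still contains these discs, but their multiplicities are lost. A Jordan block of any size has $N(0,\e)=1$ for $\e\leq1$. This leads to the following question:
\begin{center}
\emph{How small can the approximate eigenspaces of an $n\times n$ matrix be?}
\end{center}

The available results answer it only in part. Every component of the pseudospectrum contains an eigenvalue \cite{TE}, and so has area at least $\pi\e^2$, however many eigenvalues it contains. For a fixed matrix with simple spectrum, the area is asymptotic as $\e\to0$ to $\pi\e^2$ times the sum of the squared eigenvalue condition numbers \cite{BKMS}, but this says nothing once the discs interact. At a fixed $\lambda$, Weyl's majorization \cite{Weyl} compares singular values with eigenvalues. It applies to functions that are convex in the \emph{logarithm} of the singular value, and a non-constant decreasing function of this kind is unbounded at zero. It therefore cannot detect how many singular values are small.

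\medskip

We show that the lost multiplicity reappears after integration over $\lambda$, and we determine exactly how much of it does. To state the results for matrices, let $s_j$ be the singular values of $Z-\lambda$, with right singular vectors $v_j$ and left singular vectors $u_j$. Let $\Omega$ be a component of the $\e$-pseudospectrum, and let $\mu$ count the eigenvalues of $Z$ with algebraic multiplicity. We write
\begin{equation}\label{Average}
\bar f(a,b):=\int_0^1f\bigl((1-\theta)a+\theta b\bigr)\dd\theta,
\qquad c_f:=\int_0^\infty f(u)\dd u .
\end{equation}
Everything rests on an exact identity (Thm.~\ref{ThmSumRule} below).

\begin{thmA}
For every continuous $f\geq0$ with compact support in $[0,\e^2)$,
\[
\int_\Omega\;\sum_{j,k}|\langle u_k,v_j\rangle|^2\,\bar f(s_j^2,s_k^2)\dd\lambda=\pi c_f\,\mu(\Omega).
\]
\end{thmA}

The matrix of the weights $|\langle u_k,v_j\rangle|^2$ is doubly stochastic. If $f$ is convex, then $\bar f(a,b)\leq\frac12(f(a)+f(b))$, so the singular vectors drop out (Thm.~\ref{ThmConvex}).

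\begin{thmB}
If $f\geq0$ is continuous, convex and vanishes on $[\e^2,\infty)$, and $w\geq0$ is subharmonic on $\Omega$, then
\[
\int_\Omega w(\lambda)\Tr f\bigl(|Z-\lambda|^2\bigr)\dd\lambda\;\geq\;\pi c_f\int_\Omega w\dd\mu .
\]
\end{thmB}

On the whole plane, $Z$ can be compared directly with a normal matrix that has the same eigenvalues (Thm.~\ref{ThmComparison}).

\begin{thmC}
Let $f\geq0$ be continuous, convex, integrable and not identically zero, and let $w\geq0$ be subharmonic on $\C$. Then
\[
\int_\C w(\lambda)\Tr f\bigl(|Z-\lambda|^2\bigr)\dd\lambda\;\geq\;\int_\C\int_\C w(\lambda)f\bigl(|z-\lambda|^2\bigr)\dd\mu(z)\dd\lambda .
\]
For $w=1$, equality holds if and only if $Z$ is normal. No other continuous weight $w$ satisfies this inequality for all $Z$ and $f$.
\end{thmC}

In view of Thm.~C, one might expect \eqref{Normal} to be a lower bound for all matrices. This is false, by a factor of exactly two (Thm.~\ref{ThmArea}).

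\begin{thmD}
We have
\[
\int_\Omega N(\lambda,\e)\dd\lambda\;\geq\;\frac{\pi\e^2}{2}\,\mu(\Omega),
\]
and the constant $1/2$ cannot be improved.
\end{thmD}

The question above then has an asymptotically exact answer (\S\ref{SecEigenspaces}). Let $\kappa(\e)$ be the infimum of $\max_\lambda N(\lambda,\e)/n$ over all $n$ and all $n\times n$ matrices with $\|Z\|\leq1$.

\begin{thmE}
We have
\[
\kappa(\e)\geq\frac{\e^2}{2(1+\e)^2}\quad\text{for all }\e>0,
\qquad\text{and}\qquad
\lim_{\e\to0}\frac{\kappa(\e)}{\e^2}=\frac12 .
\]
\end{thmE}

All lower bounds will be proved for elements of finite von Neumann algebras, with $\mu$ the Brown measure. Thms.~A, B and D also hold for bounded Hilbert space operators, on components that avoid the essential pseudospectrum. Thms.~A and B extend further to nonlinear eigenvalue problems.

\medskip

Let us describe the closest earlier work. For $f(u)=\eta/(u+\eta)^2$, the integrand of Thm.~A is, up to a factor $\pi$, the density of the regularized Brown measure, see Haagerup and Schultz \cite{HS}. The whole-plane version of Thm.~A is known for this $f$, and the case $w=1$ of the inequality in Thm.~C then follows from the Cauchy--Schwarz inequality. For $f(u)=e^{-u}$, the integrand is the two-form component of Quillen's Chern character \cite{Quillen} of the family $Z-\lambda$, and the identity is a transgression formula of the kind studied by Bismut, Gillet and Soul\'e \cite{BGS}. Neither function has compact support, so neither isolates a component or a prescribed scale $\e$.

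The idea that a topological invariant of a family forces small eigenvalues is due to Vafa and Witten \cite{VW}. Harrell and Stubbe \cite{HaSt} combine sum rules with the trapezoid inequality to estimate eigenvalues of self-adjoint operators. Squared overlaps of eigenvectors also enter the recent trace inequality of Kumar and Meka \cite{KM} for sums of Hermitian matrices, which we do not need. Our extremal matrices imitate Landau levels, which Frank, Loss and Weidl \cite{FLW} used to exhibit a similar factor two in P\'olya's inequality with a magnetic field.

The question treated here is a natural extremal problem and not a named conjecture. We do not know a place where it has been posed in print, nor an earlier statement of Thms.~B to E beyond the special case just mentioned. We do not determine the best constant in Thm.~D for a fixed matrix size, or the value of $\kappa(\e)$ for a fixed $\e$.

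\medskip

The paper is organized as follows. In \S\ref{SecFamilies}, we introduce admissible families and give examples. In \S\ref{SecOverlap}, we define the overlap measure and compute the Laplacian of a spectral trace. Thm.~A is proved in \S\ref{SecSumRule}, and Thms.~B and C in \S\ref{SecComparison}. In \S\ref{SecArea}, we prove Thm.~D and construct the extremal matrices, which we use again in \S\ref{SecEigenspaces} for Thm.~E.

\medskip

\textit{Conventions.} We write $\dd\lambda$ for Lebesgue measure on $\C$, and $\partial$, $\bar\partial$ for the Wirtinger derivatives in $\lambda$. Thus $\lap$ is a quarter of the Laplacian, and $\lap\log|\lambda|^2=\pi\delta_0$. Traces are not normalized. The divided difference of a function $G$ is $G^{[1]}(a,b)=(G(a)-G(b))/(a-b)$, with $G^{[1]}(a,a)=G'(a)$. In particular, $G^{[1]}=\bar f$ if $G'=f$.

\section{Admissible Families of Operators}\label{SecFamilies}

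Throughout, $(\M,\tau)$ is one of the following:
\begin{enumerate}
\item[(F)] a von Neumann algebra with a faithful normal \emph{finite} trace, for instance a matrix algebra;
\item[(H)] the algebra of bounded operators on a Hilbert space, with $\tau=\Tr$.
\end{enumerate}
For a holomorphic map $T$ from a connected open set $\Omega\subset\C$ to $\M$, we put
\[
H^+:=T^*T,\qquad H^-:=TT^*,\qquad T':=\partial T,
\]
usually omitting the argument $\lambda$.

\begin{definition}[Admissible family]
The map $T$ is \emph{$\e$-admissible} if the following holds for every $0<\delta<\e$.
\begin{enumerate}
\item[(A1)] The set $K_\delta$ of all $\lambda\in\Omega$ at which the spectrum of $H^+$ or of $H^-$ meets $[0,\delta^2]$ is compact.
\item[(A2)] At every $\lambda\in\Omega$, the projections $\one_{[0,\delta^2]}(H^\pm)$ have finite trace.
\end{enumerate}
\end{definition}

Condition (A2) is empty in case (F). By (A1), $T$ is invertible outside a compact subset of $\Omega$. We attach to $T$ a positive measure $\mu_T$ on $\Omega$, which counts its zeros.

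In case (F), the function $\tau(\log H^+)$ is subharmonic and locally integrable, as we recall in Corollary~\ref{CorFinite}. We set
\begin{equation}\label{ZeroMeasure}
\mu_T:=\tfrac1\pi\,\lap\,\tau(\log H^+).
\end{equation}

In case (H), $T$ is a Fredholm family of index zero. By the analytic Fredholm theorem, it fails to be invertible at only finitely many points. Near such a point $z$, the factorization theorem of Gohberg and Sigal \cite{GS} gives
\begin{equation}\label{Factorization}
T(\lambda)=L_1(\lambda)\Bigl(P_0+\sum_{j=1}^r(\lambda-z)^{n_j}P_j\Bigr)L_2(\lambda).
\end{equation}
Here $L_1,L_2$ are holomorphic and invertible, the $n_j$ are positive integers, and $P_0,\dots,P_r$ are mutually disjoint projections with sum $1$, of which $P_1,\dots,P_r$ have rank one. After a similarity, they may be assumed orthogonal. We let $\mu_T$ be the sum of point masses with $\mu_T(\{z\}):=n_1+\dots+n_r$.

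\begin{example}[Components of pseudospectra]\label{ExComponent}
Let $Z\in\M$ and $T(\lambda)=Z-\lambda$. The number $s(\lambda):=\|(Z-\lambda)^{-1}\|^{-1}$, understood as zero on the spectrum, depends continuously on $\lambda$. Its square is the lowest point in the union of the spectra of $H^+$ and $H^-$. Let $\Omega$ be a component of the $\e$-pseudospectrum $\{s<\e\}$. Then $\Omega$ is bounded and $s\geq\e$ on its boundary, so (A1) holds.

In case (H), condition (A2) asks that the essential spectra of $H^\pm$ lie in $[\e^2,\infty)$ for $\lambda\in\Omega$. If $Z$ is compact, this holds for every component not containing $0$. The measure $\mu_T$ counts the eigenvalues in $\Omega$ with algebraic multiplicity.

In case (F), $\mu_T$ is the restriction to $\Omega$ of the \emph{Brown measure} $\mu_Z$. By \cite{Brown}, this measure has mass $\tau(1)$, is supported in the spectrum of $Z$, and satisfies
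\begin{equation}\label{BrownPotential}
\tau\bigl(\log|Z-\lambda|\bigr)=\int\log|z-\lambda|\dd\mu_Z(z)\qquad\text{for all }\lambda\in\C .
\end{equation}
If $Z$ is normal, it is the trace of the spectral measure. In case (F), we may also take $\Omega=\C$, and then $T$ is $\e$-admissible for every $\e$.
\end{example}

\begin{example}[Matrix polynomials]
A matrix polynomial of positive degree with invertible leading coefficient is $\e$-admissible on $\C$ for every $\e$. The measure $\mu_T$ counts the zeros of its determinant.
\end{example}

\begin{example}[A Jordan block]\label{ExJordan}
Let $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $t>0$. The singular values of $tJ-\lambda$ satisfy $s_+s_-=|\lambda|^2$ and $s_+-s_-=t$, hence
\begin{equation}\label{JordanValues}
s_\pm^2=|\lambda|^2+\tfrac12t^2\pm t\sqrt{|\lambda|^2+\tfrac14t^2}.
\end{equation}
At $\lambda=0$, we have $\Tr f(|tJ|^2)=f(0)+f(t^2)$, which is less than $2f(0)$ for strictly decreasing $f$. So the inequality of Thm.~C does not hold pointwise in $\lambda$.
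\end{example}

\section{The Overlap Measure}\label{SecOverlap}

Fix an $\e$-admissible family $T$. On the Hilbert space $L^2(\M,\tau)$, right multiplication by $H^+$ and left multiplication by $H^-$ are commuting bounded self-adjoint operators, which we denote by $\mathbf a$ and $\mathbf b$.

Call $E>0$ a \emph{finite level} at $\lambda$ if both projections $\one_{[0,E]}(H^\pm)$ have finite trace. Every $E<\e^2$ is a finite level, and so is every $E$ in case (F). For such $E$, put
\[
Q^\pm:=\one_{(E,\infty)}(H^\pm),\qquad X:=T'-Q^-T'Q^+\in L^2(\M,\tau).
\]

\begin{definition}[Overlap measure]
On the set $\{(a,b):\min(a,b)\leq E\}$, the \emph{overlap measure} $\nu_\lambda$ is the joint spectral measure of $(\mathbf a,\mathbf b)$ in the vector $X$. The \emph{overlap density} of a continuous function $f$ on $[0,\infty)$ is
\[
\varrho_f(\lambda):=\int\bar f(a,b)\dd\nu_\lambda(a,b).
\]
In case (H), we require here that $f$ has compact support in $[0,\e^2)$.
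\end{definition}

These definitions are compatible for different $E$, because on rectangles we have
\begin{equation}\label{Rectangles}
\nu_\lambda(A\times B)=\bigl\|\one_B(H^-)\,T'\,\one_A(H^+)\bigr\|_2^2 .
\end{equation}
Note that $\bar f(a,b)=0$ when $a$ and $b$ both lie above the support of $f$. For a matrix $Z$ and $T=Z-\lambda$, the density $\varrho_f$ is the integrand in Thm.~A.

The marginals of $\nu_\lambda$ are given by
\begin{equation}\label{Marginals}
\int f(a)\dd\nu_\lambda=\tau\bigl(T'f(H^+)T'^*\bigr),\qquad
\int f(b)\dd\nu_\lambda=\tau\bigl(T'^*f(H^-)T'\bigr).
\end{equation}
Every $\lambda$ has finite levels, arbitrarily close to $\e^2$ in case (H), that are not in the spectra of $H^\pm$. Such a level remains one at nearby points. It follows that $\varrho_f$ is locally bounded.

\begin{lemma}[Laplacian of a spectral trace]\label{LemLaplacian}
Let $E$ be a finite level at $\lambda_0$ that is not in the spectra of $H^\pm$ at $\lambda_0$. For a polynomial $g$, put
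\[
g_E(u):=g(u)\one_{u<E},\qquad G_E(u):=ug'(u)\one_{u<E}.
\]
Then for $\lambda$ near $\lambda_0$,
\[
\lap\,\tau\bigl(g_E(H^+)\bigr)=\int G_E^{[1]}(a,b)\dd\nu_\lambda(a,b).
\]
\end{lemma}

\begin{proof}
Choose a contour $\Gamma$ which, for all $\lambda$ near $\lambda_0$, encloses the part of the spectra of $H^\pm$ below $E$ and leaves the rest outside. Write $R^\pm=(\zeta-H^\pm)^{-1}$. The operators $g_E(H^+)$ and $g_E'(H^+)$ are Cauchy integrals over $\Gamma$, hence smooth in $\lambda$ for the operator norm. In case (H), they have bounded finite rank. So in both cases we may differentiate under the trace.

Since $\bar\partial H^+=T'^*T$, the usual formula for the derivative of a trace gives
\begin{equation}\label{FirstDerivative}
\bar\partial\,\tau\bigl(g_E(H^+)\bigr)=\tau\bigl(T'^*\,Tg_E'(H^+)\bigr).
\end{equation}
Next, we use $\partial H^+=T^*T'$ and $TR^+T^*=H^-R^-=\zeta R^--1$ to get
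\[
\partial(TR^+)=T'R^++TR^+T^*T'R^+=\zeta\,R^-T'R^+ .
\]
Therefore
\[
Y:=\partial\bigl(Tg_E'(H^+)\bigr)=\frac1{2\pi i}\oint_\Gamma\zeta g'(\zeta)\,R^-T'R^+\dd\zeta .
\]
The operator $R^-Q^-T'Q^+R^+$ is holomorphic in $\zeta$ inside $\Gamma$. Hence $Q^-YQ^+=0$, and we may replace $T'$ by $X$ in the integral. By the residue theorem,
\[
\frac1{2\pi i}\oint_\Gamma\frac{\zeta g'(\zeta)}{(\zeta-a)(\zeta-b)}\dd\zeta=G_E^{[1]}(a,b)
\]
for $a,b$ in the spectra of $H^\pm$. Thus $Y=G_E^{[1]}(\mathbf a,\mathbf b)X$.

As $T'^*$ is antiholomorphic, applying $\partial$ to \eqref{FirstDerivative} gives $\tau(T'^*Y)$. This equals $\tau(X^*Y)$ because $Q^-YQ^+=0$, and $\tau(X^*Y)$ is the stated integral.
\end{proof}

For a continuous function $f$ on $[0,\infty)$, define
\[
g_f(u):=\int_0^uf(v)\log(u/v)\dd v,\qquad\text{so that}\qquad(ug_f')'=f .
\]

\begin{corollary}\label{CorFinite}
In case (F), $\varrho_f$ is continuous for every continuous $f$, and
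\begin{equation}\label{LaplacianFinite}
\lap\,\tau\bigl(g_f(H^+)\bigr)=\varrho_f
\end{equation}
in the sense of distributions. Moreover, $\tau(\log H^+)$ is subharmonic and locally integrable.
\end{corollary}

\begin{proof}
If $f$ is a polynomial, then so is $g_f$, and \eqref{LaplacianFinite} is Lemma~\ref{LemLaplacian} with $E>\|T\|^2$. On an interval $[0,E]$, we have $\sup|g_f|\leq E\sup|f|$. Also, $\nu_\lambda$ has total mass $\|T'\|_2^2$. So when $f$ is approximated uniformly on $[0,E]$ by polynomials, both $\tau(g_f(H^+))$ and $\varrho_f$ are approximated locally uniformly in $\lambda$. This proves the first claim.

For $f(u)=\eta/(u+\eta)^2$ with $\eta>0$, we have $g_f(u)=\log(1+u/\eta)$ and $\varrho_f\geq0$. Thus $\tau(\log(H^++\eta))$ is subharmonic. As $\eta\downarrow0$, it decreases to $\tau(\log H^+)$, which is finite where $T$ is invertible.
\end{proof}

\section{The Sum Rule}\label{SecSumRule}

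In this section, $f\geq0$ is continuous and supported in $[0,\delta^2]$, where $\delta<\e$. For $u>0$, set
\[
k_f(u):=\int_u^\infty f(v)\log(v/u)\dd v\;\geq\;0 .
\]
This function is of class $C^2$ on $(0,\infty)$, vanishes for $u\geq\delta^2$, and satisfies
\begin{equation}\label{kAndg}
(uk_f')'=f,\qquad k_f(u)=g_f(u)-c_f\log u+\int_0^\infty f(v)\log v\dd v .
\end{equation}
The following theorem contains Thm.~A.

\begin{theorem}[Sum rule]\label{ThmSumRule}
Let $T$ be $\e$-admissible. Then $U_f:=\tau(k_f(H^+))$ is a non-negative integrable function supported in $K_\delta$, and
\begin{equation}\label{LocalSumRule}
\lap\,U_f=\varrho_f-\pi c_f\,\mu_T
\end{equation}
in the sense of distributions on $\Omega$. In particular,
\begin{equation}\label{SumRule}
\int_\Omega\varrho_f\dd\lambda=\pi c_f\,\mu_T(\Omega).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $c_f>0$. Both $U_f$ and $\varrho_f$ vanish outside $K_\delta$. Once \eqref{LocalSumRule} is known, $\mu_T$ is therefore supported in $K_\delta$ as well. Then \eqref{SumRule} follows by testing against a function equal to $1$ near $K_\delta$.

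In case (F), local integrability of $U_f$ and the identity \eqref{LocalSumRule} follow at once from \eqref{kAndg}, Corollary~\ref{CorFinite} and \eqref{ZeroMeasure}.

In case (H), first let $\lambda_0$ be a point where $T$ is invertible. By (A2), we can choose $E\in(\delta^2,\e^2)$ outside the spectra of $H^\pm$ at $\lambda_0$. There is then an $\eta>0$ such that these spectra lie in $[\eta,E-\eta]\cup[E+\eta,\infty)$ for all $\lambda$ near $\lambda_0$. Approximate $k_f$ in $C^2([\eta,E])$ by polynomials $g$.

Near $\lambda_0$, the traces $\tau(g_E(H^+))$ converge uniformly to $U_f$. The functions $G_E^{[1]}$ converge uniformly, on the product of the spectra, to $(uk_f')^{[1]}=\bar f$. Indeed, for $a,b<E$ this follows from convergence of $ug'$ in $C^1$. For $a<E<b$ or $b<E<a$, it follows from $|a-b|\geq2\eta$. For $a,b>E$, both functions vanish. By Lemma~\ref{LemLaplacian}, we obtain $\lap U_f=\varrho_f$ near $\lambda_0$.

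Now let $z$ be one of the finitely many points where $T$ is not invertible. By \eqref{Factorization} and the min-max principle, for $\lambda$ near $z$ the lowest $r$ eigenvalues of $H^+$ are comparable to the numbers $|\lambda-z|^{2n_j}$. The rest of the spectrum is bounded away from zero, and the number of eigenvalues in $[0,\delta^2]$ stays bounded. Since $k_f(u)=-c_f\log u+O(1)$ as $u\to0$, the function
\[
V:=U_f+c_f\,\mu_T(\{z\})\log|\lambda-z|^2
\]
is bounded near $z$.

We know that $\lap V=\varrho_f$ on a punctured disc around $z$, and $\varrho_f$ is bounded there. After subtracting the logarithmic potential of $\varrho_f$, we are left with a bounded harmonic function, whose singularity is removable. So $\lap V=\varrho_f$ on the full disc. This is \eqref{LocalSumRule} near $z$.
\end{proof}

\section{Comparison with Normal Operators}\label{SecComparison}

For a continuous convex function $f$, the Hermite--Hadamard inequality states that
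\begin{equation}\label{HH}
\bar f(a,b)\leq\tfrac12\bigl(f(a)+f(b)\bigr),
\end{equation}
with equality only if $f$ is affine between $a$ and $b$. By \eqref{Marginals}, it gives
\begin{equation}\label{DensityBound}
\varrho_f\;\leq\;D_f:=\tfrac12\,\tau\bigl(T'f(H^+)T'^*\bigr)+\tfrac12\,\tau\bigl(T'^*f(H^-)T'\bigr).
\end{equation}
For $T=Z-\lambda$, the operators $H^+$ and $H^-$ are unitarily equivalent. This is because the partial isometry in the polar decomposition of $T$ extends to a unitary, by finiteness in case (F) and by the vanishing of the index in case (H). Hence
\begin{equation}\label{LinearCase}
D_f(\lambda)=\tau\bigl(f(|Z-\lambda|^2)\bigr)\qquad\text{if }T=Z-\lambda .
\end{equation}

\begin{lemma}\label{LemPairing}
Let $U\geq0$ be integrable with compact support in $\Omega$, and suppose that $\lap U$ is a finite signed measure. Then $\int w\,\lap U\geq0$ for every subharmonic function $w\geq0$ on $\Omega$.
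\end{lemma}

\begin{proof}
Near the support of $U$, the radial mollifications $w_\eta$ of $w$ are smooth, subharmonic and uniformly bounded, and they decrease pointwise to $w$. We have $\int w_\eta\,\lap U=\int U\,\lap w_\eta\dd\lambda\geq0$, and the claim follows by dominated convergence.
\end{proof}

In view of \eqref{LinearCase}, the next result contains Thm.~B.

\begin{theorem}[Convex inequality]\label{ThmConvex}
Let $T$ be $\e$-admissible. Let $f\geq0$ be continuous and convex on $[0,\infty)$ with $f=0$ on $[\e^2,\infty)$, and let $w\geq0$ be subharmonic on $\Omega$. Then
\[
\int_\Omega w\,D_f\dd\lambda\;\geq\;\pi c_f\int_\Omega w\dd\mu_T .
\]
\end{theorem}

\begin{proof}
The function $f$ is non-increasing. For $0<\theta<1$, the function $f_\theta(u):=f(u/\theta)$ is convex and supported in $[0,\theta\e^2]$, and it satisfies $f_\theta\leq f$ and $c_{f_\theta}=\theta c_f$. By \eqref{DensityBound}, Thm.~\ref{ThmSumRule} and Lemma~\ref{LemPairing},
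\[
\int_\Omega wD_f\dd\lambda\;\geq\;\int_\Omega wD_{f_\theta}\dd\lambda\;\geq\;\int_\Omega w\varrho_{f_\theta}\dd\lambda\;\geq\;\pi\theta c_f\int_\Omega w\dd\mu_T .
\]
Now let $\theta\uparrow1$.
\end{proof}

For the rest of this section, we are in case (F), with $T=Z-\lambda$ and $\Omega=\C$. We need Weyl's inequality \cite{Weyl}, in the form given to it by Brown \cite{Brown}. Let $\varphi$ be continuous and non-decreasing on $[0,\infty)$, with $\varphi(0)=0$ and $t\mapsto\varphi(e^t)$ convex. Then
\begin{equation}\label{WeylBrown}
\int\varphi\bigl(|z-\lambda|\bigr)\dd\mu_Z(z)\leq\tau\bigl(\varphi(|Z-\lambda|)\bigr).
\end{equation}
The following theorem contains Thm.~C.

\begin{theorem}[Comparison]\label{ThmComparison}
Let $f\geq0$ be continuous, convex and integrable on $[0,\infty)$, and not identically zero. Consider the inequality
\begin{equation}\label{Comparison}
\int_\C w(\lambda)\,\tau\bigl(f(|Z-\lambda|^2)\bigr)\dd\lambda\;\geq\;\int_\C\int w(\lambda)f\bigl(|z-\lambda|^2\bigr)\dd\mu_Z(z)\dd\lambda .
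\end{equation}
\begin{enumerate}[(i)]
\item It holds for every subharmonic $w\geq0$ on $\C$.
\item For $w=1$, it is an equality if and only if $Z$ is normal.
\item If a real continuous function $w$ satisfies \eqref{Comparison} for all $2\times2$ matrices $Z$ and all such $f$ of compact support, then $w$ is non-negative and subharmonic.
\end{enumerate}
\end{theorem}

Part (ii) rests on the following lemma.

\begin{lemma}\label{LemNormal}
Let $E>0$. Suppose that for all $\lambda\in\C$,
\[
\one_{[0,E)}(H^+)\,\one_{(E,\infty)}(H^-)=0=\one_{[0,E)}(H^-)\,\one_{(E,\infty)}(H^+).
\]
Then $Z$ is normal.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of all $\lambda$ for which $E$ is not an eigenvalue of $H^+$, and hence not of $H^-$. We first show that $\Lambda$ is dense. On a horizontal line $\lambda=x+iy$, we have $H^+-E=x^2-xS+C$ with $S,C\in\M$ independent of $x$. If $\psi$ lies in the kernel of this operator, then $(\psi,x\psi)$ lies in the kernel of $L-x$, where
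\[
L=\begin{pmatrix}0&1\\-C&S\end{pmatrix}\in M_2(\M).
\]
Let $p_x$ be the projection onto $\ker(L-x)$. For distinct $x_1,\dots,x_r$, the operator $\prod_{j<r}(L-x_j)$ vanishes on the range of $p_{x_1}\vee\dots\vee p_{x_{r-1}}$ and is injective on the range of $p_{x_r}$. So these two projections have zero meet. By Kaplansky's formula and induction, the traces of the $p_{x_j}$ add up to at most $2\tau(1)$. Hence $p_x\neq0$ for at most countably many $x$, and $\Lambda$ is dense.

For $\lambda\in\Lambda$, the hypothesis says that $\one_{[0,E)}(H^+)=\one_{[0,E)}(H^-)=:P_\lambda$. Since $T$ intertwines $H^+$ and $H^-$, the projection $P_\lambda$ commutes with $Z$, and therefore with $Z^*$. It also lies in the von Neumann algebra generated by $Z$ and $1$. So all $P_\lambda$ are central in the unital $C^*$-algebra $\mathcal A$ that they generate together with $Z$.

Let $\rho$ be an irreducible representation of $\mathcal A$. Then $\rho(P_\lambda)$ is $0$ or $1$. Thus every $\lambda\in\Lambda$ lies in one of the closed sets
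\[
F_1=\{\lambda:\rho(H^+)\leq E,\ \rho(H^-)\leq E\},\qquad
F_2=\{\lambda:\rho(H^+)\geq E,\ \rho(H^-)\geq E\}.
\]
By density, $F_1\cup F_2=\C$. The set $F_2$ contains all large $\lambda$. It misses the spectrum of $\rho(Z)$, so $F_1$ is non-empty too. As $\C$ is connected, the two sets have a common point. There $\rho(H^+)=E=\rho(H^-)$, which gives $\rho(Z^*Z-ZZ^*)=0$. Since $\rho$ was arbitrary, $Z$ is normal.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmComparison}]
(i) The functions $(f-\eta)_+$ are convex, have compact support, and increase to $f$ as $\eta\downarrow0$. So we may assume that $f$ has compact support. Put
\[
U(\lambda):=\tau\bigl(g_f(H^+)\bigr)-\int g_f\bigl(|z-\lambda|^2\bigr)\dd\mu_Z(z).
\]
The function $g_f(u)=\int_0^\infty f(v)\log_+(u/v)\dd v$ is non-decreasing and convex in $\log u$. Hence $U\geq0$ by \eqref{WeylBrown}. Above the support of $f$, the function $g_f(u)$ equals $c_f\log u$ plus a constant, so $U$ has compact support by \eqref{BrownPotential}. Corollary~\ref{CorFinite}, applied to $Z$ and to the scalars $z$, gives
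\[
\lap\,U=\varrho_f-\int f\bigl(|z-\lambda|^2\bigr)\dd\mu_Z(z).
\]
Now \eqref{Comparison} follows from Lemma~\ref{LemPairing}, \eqref{DensityBound} and \eqref{LinearCase}.

(ii) For normal $Z$, equality is the spectral theorem. Conversely, assume equality. The right hand side of \eqref{Comparison} is $\pi c_f\tau(1)$, which equals $\int\varrho_f\dd\lambda$ by \eqref{SumRule} and monotone convergence. So the continuous non-negative function $D_f-\varrho_f$ vanishes identically.

Since $f$ is not affine on $(0,\infty)$, there is an $E>0$ such that $f$ is not affine on any neighborhood of $E$. Then \eqref{HH} is strict whenever $E$ lies strictly between $a$ and $b$. Therefore every $\nu_\lambda$ vanishes on $\{a<E<b\}$ and on $\{b<E<a\}$. By \eqref{Rectangles} and faithfulness of $\tau$, this is the hypothesis of Lemma~\ref{LemNormal}.

(iii) Fix a smooth, convex, non-zero $f\geq0$ with compact support in $[0,\infty)$, and put $F(\lambda)=f(|\lambda|^2)$. By \eqref{JordanValues} and Taylor's formula,
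\[
\Tr f\bigl(|tJ-\lambda|^2\bigr)=2F(\lambda)+t^2\,\lap F(\lambda)+O(t^3)
\]
as $t\to0$, uniformly in $\lambda$, and all terms are supported in a fixed disc. Applying \eqref{Comparison} to $Z=z+tJ$ shows that $\lap(w*F)(z)\geq0$ for all $z$. Rescaling $f$ turns $F$ into a multiple of an approximate identity, so $w$ is subharmonic.

Finally, apply \eqref{Comparison} to $Z=z+tJ$ and the function $f(u/t^2)$. After a substitution, it reads
\[
\int_\C w(z+t\lambda)\Bigl(\Tr f\bigl(|J-\lambda|^2\bigr)-2F(\lambda)\Bigr)\dd\lambda\geq0 .
\]
The bracket has compact support, and its integral is positive by (i) and (ii). Letting $t\to0$ gives $w(z)\geq0$.
\end{proof}

\section{An Area Theorem}\label{SecArea}

For $Z\in\M$, put $N(\lambda,\e):=\tau\bigl(\one_{[0,\e)}(|Z-\lambda|)\bigr)$. We interpret $x_+^0$ as $\one_{x>0}$, so that Thm.~D is the case $\gamma=0$ of the following result.

\begin{theorem}[Area theorem]\label{ThmArea}
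Let $\Omega$ be a component of the $\e$-pseudospectrum of $Z$ on which $T=Z-\lambda$ is $\e$-admissible. Then for all $\gamma\geq0$,
\begin{equation}\label{Riesz}
\int_\Omega\tau\Bigl(\bigl(\e^2-|Z-\lambda|^2\bigr)_+^\gamma\Bigr)\dd\lambda\;\geq\;\frac{\pi\,\e^{2\gamma+2}}{\max(2,\gamma+1)}\,\mu_T(\Omega).
\end{equation}
For every $\gamma$, the constant is optimal already among matrices.
\end{theorem}

For $\gamma<1$, optimality requires non-normal matrices. Let $e_1,\dots,e_{2m}$ be the standard basis of $\C^{2m}$, and let $Z_m$ be the weighted shift
\[
Z_me_j=w_je_{j+1},\qquad w_j=\sqrt{\min(j,2m-j)},
\]
where $w_{2m}=0$. It has norm $\sqrt m$. Its self-commutator $Z_m^*Z_m-Z_mZ_m^*$ equals $+1$ on the span $V_+$ of $e_1,\dots,e_m$, and $-1$ on the span $V_-$ of $e_{m+1},\dots,e_{2m}$. Thus $Z_m$ consists of a truncated creation operator and a truncated annihilation operator, and only the latter has approximate eigenvectors.

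For large $m$, put
\[
\ell=\lceil m^{3/4}\rceil,\qquad\e_m=1-\frac{\pi\sqrt m}{2\ell},\qquad r_m=\sqrt{m-\ell}-1 .
\]
Then $\e_m\to1$ and $r_m^2/m\to1$.

\begin{proposition}[Extremal matrices]\label{PropExtremal}
For the matrix $Z_m$, we have
\[
N(\lambda,\e_m)\leq
\begin{cases}
1&\text{if }|\lambda|\leq r_m,\\
2&\text{if }r_m<|\lambda|<\sqrt m+1,\\
0&\text{if }|\lambda|\geq\sqrt m+1.
\end{cases}
\]
\end{proposition}

\begin{proof}
The last case follows from $\|Z_m\|=\sqrt m$. Write $T=Z_m-\lambda$, which has the same self-commutator as $Z_m$. Then
\begin{equation}\label{Plus}
\|T\psi\|^2=\|T^*\psi\|^2+\|\psi\|^2\geq\|\psi\|^2\qquad\text{for }\psi\in V_+ .
\end{equation}
The space $V_-$ is invariant under $T$, and the restriction $T_-$ satisfies
\[
T_-T_-^*-T_-^*T_-=1-m\,e_{m+1}e_{m+1}^* .
\]
So $T_-T_-^*$ has at most one eigenvalue below $1$. The same is then true of $T_-^*T_-$. Hence there is a vector $v\in V_-$, depending on $\lambda$, with
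\begin{equation}\label{Minus}
\|T\psi\|\geq\|\psi\|\qquad\text{for all }\psi\in V_-\text{ with }\psi\perp v .
\end{equation}

Let $\psi=\psi_++\psi_-$, with $\psi_\pm\in V_\pm$, be orthogonal to both $e_m$ and $v$. Then $T\psi_\pm\in V_\pm$, so $\|T\psi\|\geq\|\psi\|$ by \eqref{Plus} and \eqref{Minus}. This gives $N(\lambda,1)\leq2$ for all $\lambda$.

Now let $|\lambda|\leq r_m$. Put
\[
\alpha_j=\frac\pi2\min\Bigl(1,\frac{\operatorname{dist}(j,\{m,m+1\})}{\ell}\Bigr),
\]
and define diagonal matrices by
\[
\chi_0(j)=\cos\alpha_j,\qquad\chi_+(j)=\one_{j\leq m}\sin\alpha_j,\qquad\chi_-(j)=\one_{j>m}\sin\alpha_j .
\]
The vector $(\chi_0(j),\chi_+(j),\chi_-(j))$ has length one, and it moves by at most $\pi/(2\ell)$ when $j$ increases by one. Therefore
\begin{equation}\label{Commutators}
\sum_{i\in\{0,+,-\}}\bigl\|[T,\chi_i]\psi\bigr\|^2\leq m\Bigl(\frac\pi{2\ell}\Bigr)^2\|\psi\|^2 .
\end{equation}

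On the support of $\chi_0$, we have $w_j\geq\sqrt{m-\ell}\geq|\lambda|+1$, so $\|T\chi_0\psi\|\geq\|\chi_0\psi\|$. The same estimate holds for $\chi_+$ by \eqref{Plus}. It holds for $\chi_-$ by \eqref{Minus}, provided that $\psi\perp\chi_-v$. For such $\psi$, the triangle inequality and \eqref{Commutators} yield
\[
\|\psi\|\leq\Bigl(\sum_i\|T\chi_i\psi\|^2\Bigr)^{1/2}\leq\|T\psi\|+\frac{\pi\sqrt m}{2\ell}\|\psi\| .
\]
Thus $\|T\psi\|\geq\e_m\|\psi\|$ on a subspace of codimension at most one.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmArea}]
For $\gamma\geq1$, the function $f(u)=(\e^2-u)_+^\gamma$ is convex, with $c_f=\e^{2\gamma+2}/(\gamma+1)$. So \eqref{Riesz} is Thm.~\ref{ThmConvex} with $w=1$, and normal matrices give equality.

For $0\leq\gamma<1$ and $u\geq0$, we have $(\e^2-u)_+^\gamma\geq\e^{2\gamma-2}(\e^2-u)_+$. Hence \eqref{Riesz} follows from the case $\gamma=1$.

It remains to prove optimality for $\gamma<1$. Suppose that \eqref{Riesz} holds for all matrices with a constant $c$ in place of $1/2$. Apply it to $Z_m$ with $\e=\e_m$, and sum over the components. By Prop.~\ref{PropExtremal},
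\[
c\,\pi\e_m^{2\gamma+2}\cdot2m\;\leq\;\e_m^{2\gamma}\int_\C N(\lambda,\e_m)\dd\lambda\;\leq\;\e_m^{2\gamma}\,\pi\bigl(2(\sqrt m+1)^2-r_m^2\bigr).
\]
Dividing by $m$ and letting $m\to\infty$ gives $c\leq1/2$.
\end{proof}

\begin{remark}
If $N(\cdot,\e)\leq k$ on $\Omega$, then Thm.~\ref{ThmArea} bounds the ordinary area of $\Omega$ from below by $\pi\e^2\mu_T(\Omega)/(2k)$. Read in the other direction, it bounds the number of eigenvalues of $Z$ in $\Omega$ by counting eigenvalues of the self-adjoint operators $|Z-\lambda|$.
\end{remark}

\section{Approximate Eigenspaces}\label{SecEigenspaces}

We now return to the question of the introduction.

\begin{theorem}[Existence of large approximate eigenspaces]\label{ThmEigenspace}
Let $Z$ be a contraction in a von Neumann algebra with a faithful normal finite trace $\tau$, and let $\e>0$. Then there are a number $\lambda\in\C$ and a projection $p$ in the algebra such that
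\[
\|(Z-\lambda)p\|\leq\e,\qquad\tau(p)\geq\frac{\e^2}{2(1+\e)^2}\,\tau(1).
\]
One can take $p=\one_{[0,\e)}(|Z-\lambda|)$.
\end{theorem}

\begin{proof}
The Brown measure has mass $\tau(1)$ and is carried by the $\e$-pseudospectrum. Summing \eqref{Riesz} with $\gamma=0$ over the components gives
\[
\int_\C N(\lambda,\e)\dd\lambda\geq\tfrac12\pi\e^2\tau(1).
\]
The integrand vanishes for $|\lambda|\geq1+\e$. So at some point it is at least $\tfrac12\pi\e^2\tau(1)$ divided by the area $\pi(1+\e)^2$.
\end{proof}

\begin{proof}[Proof of Thm.~E]
The lower bound is Thm.~\ref{ThmEigenspace}. For the upper bound, we spread translates of $Z_m$ evenly over a large disc. For $R>1$, put
\[
Z_{m,R}:=\bigoplus_{z\in\Z[i],\ |z|\leq R}(Z_m+z).
\]
An open or closed disc of radius $r\geq1$ contains between $\pi(r-1)^2$ and $\pi(r+1)^2$ Gaussian integers. So $Z_{m,R}$ has size $n\geq2m\pi(R-1)^2$, and its norm is at most $R+\sqrt m$. By Prop.~\ref{PropExtremal}, it satisfies
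\[
N(\lambda,\e_m)\leq A_m:=2\pi(\sqrt m+2)^2-\pi(r_m-1)^2
\]
for all $\lambda\in\C$ and all $R$. Note that $A_m/(\pi m)\to1$ as $m\to\infty$.

Fix $m$, let $\e$ be small, and choose $R=\e_m/\e-\sqrt m$. Then $(\e/\e_m)Z_{m,R}$ is a contraction for which $N(\lambda,\e)\leq A_m$ at every $\lambda$. Hence
\[
\limsup_{\e\to0}\frac{\kappa(\e)}{\e^2}
\leq\lim_{\e\to0}\frac{A_m}{2\pi m\,\e^2(R-1)^2}
=\frac{A_m}{2\pi m\,\e_m^2}.
\]
The right hand side tends to $1/2$ as $m\to\infty$.
\end{proof}

\begin{remark}
For normal contractions, \eqref{Normal} gives the lower bound $\e^2/(1+\e)^2$ in place of $\e^2/(2(1+\e)^2)$. So for small $\e$, dropping normality can halve the guaranteed dimension of an approximate eigenspace, and it cannot reduce it further.
\end{remark}

\end{document}
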